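\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\title[The 6-canonical map of irregular threefolds]{A short proof of 6-canonical birationality for irregular threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\Pic{\operatorname{Pic}}
\newcommand\Bs{\operatorname{Bs}}
\newcommand\OO{{\mathcal{O}}}
\newcommand\cP{{\mathcal{P}}}
\newcommand\cW{{\mathcal{W}}}
\newcommand\hA{{\widehat{A}}}
\newcommand\bC{{\mathbb C}}
\newcommand\bQ{{\mathbb Q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of J.~A.~Chen, M.~Chen and Z.~Jiang that an irregular threefold of general type has birational 6-canonical map. It needs neither Fourier--Mukai theory nor the classification of surfaces with exceptional pluricanonical maps.
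\end{abstract}
\maketitle

\section{\bf Introduction}

Let $V$ be a nonsingular complex projective variety of general type, and let $\varphi_m=\varphi_{m,V}$ be the map defined by $|mK_V|$. Hacon--McKernan \cite{HM}, Takayama \cite{Ta} and Tsuji \cite{Tsu} showed that $\varphi_m$ is birational once $m$ exceeds a constant depending only on $\dim V$.

For irregular threefolds, those with $q(V)>0$, small values of $m$ suffice. Chen and Hacon \cite{CH} treated $m\geq 7$. They also treated $m=6$ unless $V$ is fibered over an elliptic curve by surfaces with $(K^2,p_g)=(1,2)$. Chen, Chen and Jiang \cite{CCJ} settled that case by estimating slopes of vector bundles on the curve. This note gives a simpler proof of the whole statement for $m=6$.

\begin{thm}[\cite{CCJ}]\label{6K}
If $V$ is a nonsingular projective threefold of general type with $q(V)>0$, then $\varphi_6$ is birational onto its image.
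\end{thm}

The closest earlier proof, and the simplest that we know of, is due to Sun \cite[Theorem 3.1]{Sun}. It starts from the separation theorems of \cite{CH}, which rest on the Fourier--Mukai theory of $IT^0$ sheaves. It then uses the classification of surfaces whose 4-canonical map is not birational. In the exceptional case it constructs a nonsingular double cover and decomposes a sheaf to which Koll\'ar's vanishing theorem applies. A similar double cover argument occurs in \cite[Section 3]{CCCJ}, within the much longer proof that $\varphi_5$ is birational.

We keep two ideas from these papers: multiplying sections with opposite twists, as in \cite{CH}, and looking at the eigenspaces of an involution, as in \cite{CCJ, Sun, CCCJ}. We use none of their results. The spaces $H^0(V,mK_V+P)$ form a vector bundle on $\Pic^0(V)$, and we apply twice the fact that a regular function on $\Pic^0(V)$ is constant. The first function is the ratio of the values of a section at two points. Its constancy replaces the separation theorems and leads to $\deg\varphi_6\leq 2$. The second is the trace of an involution. Its constancy excludes degree $2$, with no double cover to construct. A degree count replaces the classification, so $(1,2)$ surfaces play no special role. Like \cite{CCJ}, and unlike \cite{Sun}, we use the minimal model program, here only for the existence of the canonical model.

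\section{\bf Proof of the main theorem}

\subsection{Reductions and standard facts}\label{reduc}
Let $a:V\to A$ be the Albanese map and put $\hA=\Pic^0(A)$.

\begin{itemize}
\item[(1)] The canonical model $X$ of $V$ exists, has canonical singularities, and has $K_X$ ample (see \cite{KM} or \cite{BCHM}). After blowing up $V$ we have a morphism $\pi:V\to X$ with $\pi_*\OO_V(mK_V)=\OO_X(mK_X)$ for $m\geq 0$. Canonical singularities are rational, so $a=b\circ\pi$ for a morphism $b:X\to A$ \cite[Lemma 8.1]{Ka}.

\item[(2)] We use Kawamata--Viehweg vanishing in the following form \cite[Theorem 1-2-5]{KMM}. Let $f:Y\to Z$ be a morphism of projective varieties, where $Y$ has canonical singularities. If $D$ is a $\bQ$-Cartier Weil divisor with $D-K_Y$ ample, then $H^i(Y,\OO_Y(D))=0$ and $R^if_*\OO_Y(D)=0$ for $i>0$.

\item[(3)] For general $t\in a(V)$, the fiber $V_t=a^{-1}(t)$ is nonsingular and $K_V|_{V_t}\sim K_{V_t}$. Since $q(V)>0$ and $K_V$ is big, each connected component of $V_t$ is a point, a curve of genus $\geq 2$, or a surface of general type.

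\item[(4)] A minimal surface $S$ of general type has $K_S^2\geq 1$, $\chi(\OO_S)\geq 1$, and $h^0(mK_S)=\chi(\OO_S)+\binom m2K_S^2$ for $m\geq 2$. The system $|mK_S|$ is free for $m\geq 4$ and gives a birational map for $m\geq 6$ (see Kodaira \cite{Kod} and \cite[Chapter VII]{BHPV}).

\item[(5)] Let $\cP$ be the normalized Poincar\'e bundle on $A\times\hA$, and let $\cP_t$ be its restriction to $\{t\}\times\hA$. Then $t\mapsto\cP_t$ is an isomorphism $A\to\Pic^0(\hA)$ \cite[\S13]{Mum}. A nontrivial element of $\Pic^0(\hA)$ has no nonzero section, so $\operatorname{Hom}(\cP_t,\cP_{t'})$ is $\bC$ if $t=t'$ and is $0$ otherwise.
\end{itemize}

\subsection{Definitions and lemmas}

\begin{lem}\label{fiber}
Let $F$ be a point, a nonsingular projective curve of genus $\geq 2$, or a nonsingular projective surface of general type. Then $h^0(2K_F)>0$, the map $\varphi_{6,F}$ is birational, and $\varphi_{4,F}$ is generically finite of degree at most $2$.
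\end{lem}

\begin{proof}
This is clear for points and curves. For a surface, which we may take to be minimal, only the last assertion is not contained in \S\ref{reduc}(4). Put $k=K_F^2$. As $|4K_F|$ is free, $\varphi_{4,F}$ has some finite degree $d$ onto a nondegenerate surface of some degree $\delta$, where
$$d\delta=16k,\qquad \delta\geq h^0(4K_F)-2\geq 6k-1.$$
If $d\geq 3$, then $16k\geq 18k-3$, so $k=1$. But then $d$ divides $16$, so $d\geq 4$ and $16=d\delta\geq 20$, a contradiction.
\end{proof}

\begin{defn}
For $P\in\hA$, put $W_m(P)=H^0(V,mK_V+a^*P)$. Since $a^*P$ is trivial on $V_t$, for general $t$ there is a restriction map $W_m(P)\to H^0(V_t,mK_{V_t})$, determined by a basis of the line $P|_t$.
\end{defn}

The next lemma is known in much greater generality (see Lombardi, Popa and Schnell \cite{LPS}, who also pull back by an isogeny). Our case has a direct proof.

\begin{lem}\label{span}
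Let $m\geq 2$.
\begin{itemize}
\item[(1)] The dimension of $W_m(P)$ does not depend on $P$.
\item[(2)] For general $t\in a(V)$, the restrictions of the spaces $W_m(P)$, $P\in\hA$, together span $H^0(V_t,mK_{V_t})$.
\end{itemize}
\end{lem}

\begin{proof}
By vanishing, $\dim W_m(P)=\chi(X,\OO_X(mK_X)\otimes b^*P)$. This gives (1).

For (2), let $g=\dim A$ and let $H$ be very ample on $A$. Choose $n$ such that $K_X-\frac{g}{n^2}b^*H$ is ample. Let $\mu:A\to A$ be multiplication by $n$, and let $b':X'\to A$ be the base change of $b$ by $\mu$. Since $X'\to X$ is \'etale and $\mu^*H\equiv n^2H$, the divisor $K_{X'}-g\,b'^*H$ is ample. Put $E=a_*\OO_V(mK_V)$, so that $\mu^*E=b'_*\OO_{X'}(mK_{X'})$. By \S\ref{reduc}(2),
$$H^i(A,\mu^*E\otimes\OO_A(-iH))=H^i(X',mK_{X'}-i\,b'^*H)=0$$
for $1\leq i\leq g$. So $\mu^*E$ is $0$-regular in the sense of Castelnuovo--Mumford, and hence globally generated \cite[Theorem 1.8.5]{Laz}.

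Since $\mu_*\OO_A=\bigoplus_{nP=0}P$, the space $H^0(A,\mu^*E)$ is the sum of the pull-backs of the spaces $H^0(A,E\otimes P)=W_m(P)$ with $nP=0$. These spaces therefore span every fiber $E\otimes\bC(t)$. For general $t\in a(V)$, that fiber is $H^0(V_t,mK_{V_t})$.
\end{proof}

\subsection{Evaluation maps $e_{m,x}$}
Fix a dense open set $T\subset a(V)$ over which \S\ref{reduc}(3) holds and Lemma \ref{span}(2) holds for $m=2,4,6$. By Lemmas \ref{fiber} and \ref{span}(2), some $W_2(P)$ is nonzero. Then $W_2(0)\neq 0$ by Lemma \ref{span}(1). Hence
$$U=a^{-1}(T)\setminus\Bs|2K_V|$$
is a dense open subset of $V$. It contains no base point of $|4K_V|$ or of $|6K_V|$.

Let $p_1,p_2$ be the projections of $V\times\hA$. By Lemma \ref{span}(1) and Grauert's theorem, for $m\geq 2$ the sheaf
$$\cW_m=p_{2*}\big(p_1^*\omega_V^{m}\otimes(a\times\mathrm{id})^*\cP\big)$$
is a vector bundle on $\hA$ whose fiber at $P$ is $W_m(P)$. For each $x\in V$ fix a basis of the line $\omega_V|_x$. Restriction to $\{x\}\times\hA$ then gives a homomorphism
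$$e_{m,x}:\cW_m\longrightarrow\cP_{a(x)},\qquad s\longmapsto s(x).$$
Such relative evaluation maps are used to study base loci in \cite{BLNP} and \cite[Section 4]{CCCJ}. We compare them at two points, in the spirit of the classical proof of Lefschetz's embedding theorem for abelian varieties (cf.\ \cite[\S3]{Mum}).

\begin{lem}\label{key}
Let $m\in\{4,6\}$ and $x,y\in U$. Suppose that $e_{m,y}=c\circ e_{m,x}$ for some homomorphism $c:\cP_{a(x)}\to\cP_{a(y)}$. Then $x$ and $y$ lie on the same connected component $F$ of a fiber of $a$, and $\varphi_{m,F}(x)=\varphi_{m,F}(y)$.
\end{lem}

\begin{proof}
Since $y\in U$, we have $e_{m,y}\neq 0$ and so $c\neq 0$. By \S\ref{reduc}(5), $a(x)=a(y)=:t$ and $c$ is a nonzero constant. Thus the linear relation $s(y)=c\,s(x)$ holds on every $W_m(P)$, with the same $c$. By Lemma \ref{span}(2), it holds for all $s\in H^0(V_t,mK_{V_t})$.

Let $F$ be the component of $V_t$ through $x$. Taking $s$ nonzero at $x$ and zero on the other components, we see that $y\in F$. The relation now says that $\varphi_{m,F}(x)=\varphi_{m,F}(y)$.
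\end{proof}

\subsection{Proof of Theorem \ref{6K}}\

\medskip
{\it Step 1}. For $x\in U$, the map $e_{4,x}$ is surjective.

Let $\Omega_x\subset\hA$ be the open set where $e_{2,x}$ does not vanish. It contains $0$, so it is dense. Given $P\in\hA$, choose $Q\in\Omega_x\cap(P-\Omega_x)$. There are sections in $W_2(Q)$ and in $W_2(P-Q)$ that are nonzero at $x$. Their product lies in $W_4(P)$ and is nonzero at $x$.

\medskip
{\it Step 2}. The map $\varphi_6$ is generically finite of degree at most $2$, and $a$ is constant on the fibers of $\varphi_6|_U$.

Let $x,y\in U$ satisfy $\varphi_6(x)=\varphi_6(y)$. For $P\in-\Omega_y$, pick $u\in W_2(-P)$ with $u(y)\neq 0$. If $s\in W_4(P)$ vanishes at $x$, then $su\in H^0(V,6K_V)$ vanishes at $x$, hence at $y$. So $s(y)=0$.

By Step 1, $\ker e_{4,x}$ is a subbundle of $\cW_4$ with quotient $\cP_{a(x)}$. We have just shown that $e_{4,y}$ vanishes on this subbundle over the dense open set $-\Omega_y$, so it vanishes on it everywhere. Thus $e_{4,y}$ factors through $e_{4,x}$. By Lemma \ref{key}, $x$ and $y$ lie on one component $F$ of a fiber of $a$, and $\varphi_{4,F}(x)=\varphi_{4,F}(y)$.

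If $x$ is general in $F$, Lemma \ref{fiber} leaves at most two possibilities for $y$, including $x$ itself. Such points $x$ are dense in $V$, which proves the assertion.

\medskip
{\it Step 3}. The degree of $\varphi_6$ is not $2$.

Suppose it is. A quadratic extension of function fields is Galois, so $V$ has a birational involution $\sigma\neq\mathrm{id}$ with $\varphi_6\circ\sigma=\varphi_6$. By Step 2, $a\circ\sigma=a$. Since moreover $\sigma$ is defined outside a subset of codimension $\geq 2$, pulling back forms by $\sigma\times\mathrm{id}$ defines an involution $\sigma^*$ of the vector bundle $\cW_6$.

The ratio of any two nonzero sections of $6K_V$ is $\sigma$-invariant. Hence $\sigma^*$ cannot have both eigenvalues $1$ and $-1$ on $W_6(0)$, and it acts there as a scalar $\varepsilon=\pm1$. The trace of $\sigma^*$ on $W_6(P)$ is a regular function of $P\in\hA$, so it is constant, equal to $\varepsilon\cdot\operatorname{rk}\cW_6$. An involution with this trace is the scalar $\varepsilon$. Therefore $\sigma^*s=\varepsilon s$ for all $P$ and all $s\in W_6(P)$.

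Now let $x\in U$ be general, so that $\sigma$ is a local isomorphism at $x$ and $y=\sigma(x)$ lies in $U\setminus\{x\}$. Let $J\neq 0$ be the Jacobian of $\sigma$ at $x$ in the chosen bases. Evaluating $\sigma^*s=\varepsilon s$ at $x$ gives $J^6s(y)=\varepsilon s(x)$, that is,
$$e_{6,y}=\varepsilon J^{-6}\,e_{6,x}.$$
By Lemma \ref{key}, $y$ lies on the fiber component $F$ through $x$, and $\varphi_{6,F}(x)=\varphi_{6,F}(y)$. This holds for all $x$ in a dense open subset of $V$. So $\varphi_{6,F}$ is not birational for any $F$ meeting that subset, contrary to Lemma \ref{fiber}.

Hence $\varphi_6$ has degree $1$. \qed

\begin{rem}
The hypothesis $\dim V=3$ served only to ensure that the general Albanese fiber has dimension at most $2$. Canonical models exist in every dimension \cite{BCHM}, so the proof applies unchanged to all varieties of general type with such fibers. This recovers \cite[Theorem 1.1]{Sun}. The proof does not reach the theorem of \cite{CCCJ} on $\varphi_5$, because Steps 1 and 2 write $6$ as a sum of three integers $\geq 2$.
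\end{rem}

\end{document}
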